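\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1.24in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{exmp}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\M}{\mathfrak{M}}
\newcommand{\V}{\mathfrak{V}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\HS}{\mathcal{S}^2}
\newcommand{\Sch}{\mathscr{S}}

\title[The quantum large sieve via circular means]{A short proof of the quantum large sieve inequality via circular means}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give an elementary proof of the large sieve inequality of Abreu, Speckbacher and Svela for the operator short-time Fourier transform with a finite rank polyradial window. The argument consists of averaging a Hermite function over a circle of time-frequency shifts and applying the inequalities of Jensen and Minkowski. It yields the $L^p$ inequality for $1\le p\le 2$, with a smaller constant. This range is the largest possible: the inequality was stated for all finite $p\ge 1$, but we show that the statement is false for every $p>2$. For those exponents the same argument gives a corrected bound, whose constant is asymptotically optimal as $p\to\infty$.
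\end{abstract}

\subjclass[2020]{81S30, 47B10, 42C05, 33C45}
\keywords{Large sieve inequalities, operator short-time Fourier transform, circular means, Laguerre functions}

\maketitle

\section{Introduction}

A signal cannot keep much of its time-frequency content on a set that occupies little area in every disk. Large sieve inequalities make this principle quantitative. Donoho and Logan \cite{DL} used inequalities of this kind to recover band-limited functions by $L^1$-minimization, and Abreu and Speckbacher \cite{AS} developed them for the short-time Fourier transform (STFT). Abreu, Speckbacher and Svela \cite{QLS} then passed from functions to operators, with mixed quantum states in mind. The aim of this note is to give a short proof of their main theorem and to determine the exponents for which it holds.

We identify $z=(x,\omega)\in\R^2$ with $x+i\omega\in\C$ and write $\pi(z)g(s)=e^{2\pi i\omega s}g(s-x)$. The \emph{operator STFT} \cite{OpSTFT} of an operator $\rho$, with window operator $\gamma$, is $\V_\gamma\rho(z)=\gamma^*\pi(z)^*\rho$. Its concentration on a measurable set $\Omega\subset\R^2$ is described by the quotient
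\[
\Phi^{(p)}_{\Omega,\gamma}(\rho)=\frac{\int_\Omega\|\V_\gamma\rho(z)\|_{\HS}^p\,dz}{\int_{\R^2}\|\V_\gamma\rho(z)\|_{\HS}^p\,dz},\qquad 0\neq\rho\in\M^p.
\]
Here $\HS$ is the Hilbert--Schmidt class on $L^2(\R)$, and $\M^p$ is the space of tempered operators for which the denominator is finite. The problem is to bound this quotient by the \emph{maximum Nyquist density}
\[
\nu(\Omega,R)=\sup_{z\in\R^2}|\Omega\cap D_R(z)|,
\]
where $D_R(z)$ is the disk with center $z$ and radius $R$. Throughout, $h_n$ is the $n$-th Hermite function, $N\ge1$, and the window is a normalized \emph{polyradial} operator of finite rank:
\begin{equation}\label{eq:window}
\gamma=\sum_{n=0}^N\lambda_n\,(h_n\otimes h_n),\qquad \sum_{n=0}^N|\lambda_n|^2=1 .
\end{equation}

The note is organized as follows. Section~\ref{sub:earlier} reviews the known inequalities, and Section~\ref{sub:results} states our results. Section~\ref{sec:prel} lists the textbook formulas that we use. The sieve principle is proved in Section~\ref{sec:sieve} and its constant is estimated in Section~\ref{sec:constant}, which completes the main proof. Section~\ref{sec:large-p} deals with $p>2$.

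\subsection{Large sieve inequalities for Hermite and polyradial windows}\label{sub:earlier}

For a single Hermite window, the approach of \cite{AS} is to extend Seip's local reproducing formula \cite{Seip}, deduce an $L^1$ bound by a Schur-type test, and interpolate. The main theorem of \cite{QLS}, Theorem~1.1 there, is the higher rank version. It asserts that if $\pi R^2=\alpha N$ with $\alpha\ge5$, then for $1\le p<\infty$
\begin{equation}\label{eq:QLS}
\Phi^{(p)}_{\Omega,\gamma}(\rho)\le\frac{\nu(\Omega,R)}{1-\frac12\,\alpha^{2N}e^{N(2-\alpha)}}.
\end{equation}
The only earlier proof we know of is the one in \cite{QLS}. It uses an abstract sieve for invertible integral operators with operator-valued kernels, an operator local reproducing formula derived from double orthogonality, bounds for a doubly indexed family of integrals of generalized Laguerre polynomials, and complex interpolation of the spaces $\M^p$.

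The statement needs two qualifications. First, the denominator in \eqref{eq:QLS} has to be assumed positive. It is negative, for instance, when $\alpha=5$ and $N\ge4$, because $25e^{-3}>1.24$. Second, \emph{for every $p>2$ and every $N$, inequality \eqref{eq:QLS} is false for all large $\alpha$}; see Example~\ref{ex:counter}. The gap is in the interpolation step \cite[Proposition~4.2]{QLS}: the identity $[\M^1,\M^\infty]_{1-1/p}=\M^p$ holds only with equivalent norms, so it does not preserve constants. Thus the most that can be proved is \eqref{eq:QLS} for $1\le p\le2$, whenever its denominator is positive.

\subsection{A large sieve inequality from circular means}\label{sub:results}

We prove this with $\alpha^{2N}$ replaced by $(\alpha-1)^{2N}$. The change improves the bound and makes the denominator positive for all $\alpha\ge5$.

\begin{theorem}\label{thm:1}
Let $1\le p\le2$, let $\gamma$ be as in \eqref{eq:window}, and let $\pi R^2=\alpha N$ with $\alpha\ge5$. Then for every measurable $\Omega\subset\R^2$ and every nonzero $\rho\in\M^p$,
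\[
\Phi^{(p)}_{\Omega,\gamma}(\rho)\le\frac{\nu(\Omega,R)}{1-\frac12(\alpha-1)^{2N}e^{N(2-\alpha)}}\le\frac53\,\nu(\Omega,R).
\]
In particular, \eqref{eq:QLS} holds for these $p$ whenever its denominator is positive.
\end{theorem}

The theorem includes $p=1$, which is the case needed for operator recovery in \cite{QLS}, and $p=2$, which bounds mixed-state localization operators.

The idea is that $\|\V_\gamma\rho(z)\|_{\HS}$ is the Euclidean length of a vector with one entry for each Hermite function, and that each entry satisfies a sub-mean value inequality on circles. Minkowski's inequality combines the entries without loss when $p\le 2$. Different Hermite functions therefore never interact. There is no operator-valued kernel to compute or invert and nothing to interpolate, and only ordinary Laguerre polynomials enter the constant.

The same circular means show what replaces \eqref{eq:QLS} for larger exponents.

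\begin{theorem}\label{thm:2}
Let $2<p<\infty$ and $\pi R^2\ge (N+\frac12)^{-1}$. Let $K_p=K_p(N,R)$ be the smallest constant such that $\Phi^{(p)}_{\Omega,\gamma}(\rho)\le K_p\,\nu(\Omega,R)$ for all $\gamma$ as in \eqref{eq:window}, all measurable $\Omega$ and all nonzero $\rho\in\M^p$. Then
\[
\frac p2\le K_p\le(p+1)\Big(N+\frac12\Big),\qquad\text{and}\qquad \lim_{p\to\infty}\frac{K_p}{p}=N+\frac12 .
\]
\end{theorem}

\begin{remark}
The individual tools have precedents. Lemma~\ref{lem:circle} is the known formula for the Weyl transform of the uniform measure on a circle, from the theory of spherical means on the Heisenberg group \cite{Than}. Integrating it in the radius gives the local reproducing formula of \cite{AS}, which Jaming and Speckbacher \cite{JS} combined with H\"older's inequality in their work on sampling sets. For the Gaussian window, Knutsen \cite{Knutsen} derived Nyquist density bounds from the sub-mean value property in Fock space. Finally, \eqref{eq:laguerre-bound} is a variant of the estimate of Haimi and Hedenmalm \cite[Lemma~2.4]{HH} that is used in \cite{QLS}. None of these results is assumed below.
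\end{remark}

\section{Preliminaries}\label{sec:prel}

\subsection{Notation}
We write $f\otimes g=\langle\,\cdot\,,g\rangle f$, and $\Sch$ denotes the Schwartz class on $\R$. A tempered operator is a continuous linear map $\Sch\to\Sch'$. For $w=x+i\omega$ we put $W(w)=e^{-\pi ix\omega}\pi(w)$. This operator is unitary, and $\pi(z)W(w)$ is a unimodular multiple of $\pi(z+w)$.

\subsection{Hermite and Laguerre functions}
The Hermite functions form an orthonormal basis of $L^2(\R)$, with $h_0(s)=2^{1/4}e^{-\pi s^2}$. The Bargmann transform turns them into monomials \cite[Section~3.4]{Groch}: for $g\in L^2(\R)$ and $\zeta\in\C$,
\[
\B g(\zeta):=2^{1/4}\int_\R g(s)e^{2\pi s\zeta-\pi s^2-\pi\zeta^2/2}\,ds=\sum_{n=0}^\infty\langle g,h_n\rangle\,c_n\zeta^n,\qquad c_n=\sqrt{\pi^n/n!}.
\]
In particular, $\B$ is injective. A translation in the integral gives
\begin{equation}\label{eq:shift}
\B\big(W(w)g\big)(\zeta)=e^{\pi w\zeta-\pi|w|^2/2}\,\B g(\zeta-\overline w).
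\end{equation}

The Laguerre polynomials and Laguerre functions are
\[
L_n(t)=\sum_{k=0}^n\binom nk\frac{(-t)^k}{k!},\qquad \ell_n(t)=L_n(t)e^{-t/2}.
\]
We need their normalization and their three-term recurrence \cite[Section~5.1]{Szego}:
\begin{equation}\label{eq:laguerre}
\int_0^\infty\ell_n(t)^2\,dt=1,\qquad (n+1)L_{n+1}(t)=(2n+1-t)L_n(t)-nL_{n-1}(t).
\end{equation}

\subsection{The operator STFT in the Hermite basis}
Fix $\gamma$ as in \eqref{eq:window} and a tempered operator $\rho$. For $\varphi\in\Sch$ we have $\V_\gamma\rho(z)\varphi=\sum_n\overline{\lambda_n}\langle\rho\varphi,\pi(z)h_n\rangle h_n$. Hence
\begin{equation}\label{eq:F}
F(z):=\|\V_\gamma\rho(z)\|_{\HS}=\Big(\sum_{n=0}^Nu_n(z)^2\Big)^{1/2},\qquad u_n(z):=\sup_{\substack{\varphi\in\Sch\\ \|\varphi\|_2\le1}}\big|\lambda_n\langle\rho\varphi,\pi(z)h_n\rangle\big|.
\end{equation}
If $\rho$ is bounded, then simply $u_n(z)=\|\lambda_n\rho^*\pi(z)h_n\|_2$. In general $u_n:\R^2\to[0,\infty]$ is lower semicontinuous, and so measurable. We use the convention $0\cdot\infty=0$.

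\section{A large sieve principle from circular means}\label{sec:sieve}

We begin by averaging the shifts of a Hermite function over a circle.

\begin{lemma}\label{lem:circle}
For $n\ge0$ and $r\ge0$,
\begin{equation}\label{eq:circle}
\frac1{2\pi}\int_0^{2\pi}W(re^{i\theta})h_n\,d\theta=\ell_n(\pi r^2)\,h_n,
\end{equation}
where the integral converges in $\Sch$. Moreover, $\langle W(w)h_n,h_n\rangle=\ell_n(\pi|w|^2)$, and so $|\ell_n|\le1$ on $[0,\infty)$.
\end{lemma}

\begin{proof}
The integrand is a continuous $\Sch$-valued function of $\theta$. For $w=re^{i\theta}$, formula \eqref{eq:shift} gives
\[
\B\big(W(w)h_n\big)(\zeta)=c_ne^{-\pi r^2/2}\sum_{j=0}^\infty\sum_{k=0}^n\frac{(\pi w)^j}{j!}\binom nk(-\overline w)^k\,\zeta^{\,n+j-k}.
\]
The terms with $j=k$ add up to $\ell_n(\pi r^2)\,c_n\zeta^n$. They are exactly the terms that survive averaging in $\theta$, which proves \eqref{eq:circle}. They are also exactly the terms of degree $n$ in $\zeta$, which proves the second identity.
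\end{proof}

This is enough to obtain a sieve inequality for every radius.

\begin{prop}\label{prop:sieve}
Let $1\le p\le2$ and $R>0$. For every measurable $\Omega$ and every nonzero $\rho\in\M^p$,
\[
\Phi^{(p)}_{\Omega,\gamma}(\rho)\le\frac{\nu(\Omega,R)}{C_p(R)},\qquad\text{where}\quad C_p(R)=\min_{0\le n\le N}\int_0^{\pi R^2}|\ell_n(t)|^p\,dt .
\]
\end{prop}

\begin{proof}
Apply $\lambda_n\pi(z)$ to \eqref{eq:circle}, pair with $\rho\varphi$, and take absolute values and then the supremum over $\varphi$ as in \eqref{eq:F}. This gives
\begin{equation}\label{eq:submean}
|\ell_n(\pi r^2)|\,u_n(z)\le\frac1{2\pi}\int_0^{2\pi}u_n(z+re^{i\theta})\,d\theta .
\end{equation}
Raise this to the power $p$, use Jensen's inequality, and integrate against $2\pi r\,dr$ over $[0,R]$:
\[
C_p(R)\,u_n(z)^p\le\int_{D_R(z)}u_n(w)^p\,dw,\qquad 0\le n\le N.
\]
By \eqref{eq:F}, $F^p$ is the $(2/p)$-norm of the vector $(u_0^p,\dots,u_N^p)$. Since $2/p\ge1$, Minkowski's integral inequality yields
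\[
C_p(R)\,F(z)^p\le\int_{D_R(z)}F(w)^p\,dw.
\]
It remains to integrate over $z\in\Omega$ and to note that, by Tonelli's theorem,
\begin{equation}\label{eq:tonelli}
\int_\Omega\int_{D_R(z)}F(w)^p\,dw\,dz=\int_{\R^2}|\Omega\cap D_R(w)|\,F(w)^p\,dw\le\nu(\Omega,R)\int_{\R^2}F(w)^p\,dw.
\end{equation}
\end{proof}

\section{Estimating the constant and proof of Theorem~\ref{thm:1}}\label{sec:constant}

The constant is controlled by the tails of the Laguerre functions.

\begin{lemma}\label{lem:tail}
For $0\le n\le N$ and $\alpha\ge5$,
\[
\int_{\alpha N}^\infty\ell_n(t)^2\,dt\le\frac12(\alpha-1)^{2N}e^{N(2-\alpha)}.
\]
\end{lemma}

\begin{proof}
Fix $t\ge5N$. In terms of the ratios $q_k=-kL_k(t)/L_{k-1}(t)$, the recurrence \eqref{eq:laguerre} reads
\[
q_1=t-1,\qquad q_{k+1}=t-2k-1-\frac{k^2}{q_k}.
\]
By induction, these ratios are well defined and satisfy $k\le q_k\le t-2k+1$ for $1\le k\le N$. Indeed, if $k<N$ and $q_k\ge k$, then $k+1\le t-3k-1\le q_{k+1}\le t-2k-1$. The numbers $t-2k+1$, $1\le k\le N$, have mean $t-N$, so the arithmetic-geometric mean inequality gives
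\begin{equation}\label{eq:laguerre-bound}
|L_n(t)|=\prod_{k=1}^n\frac{q_k}k\le\prod_{k=1}^N\frac{q_k}k\le\frac{(t-N)^N}{N!}.
\end{equation}
Now write $t=\alpha N+s$ with $s\ge0$. Since $\alpha-1\ge4$, we have $t-N\le(\alpha-1)Ne^{s/(4N)}$. Also $N^N/N!\le e^N/2$, because two terms of the power series for $e^N$ equal $N^N/N!$. Therefore
\[
\ell_n(\alpha N+s)^2\le\frac14(\alpha-1)^{2N}e^{N(2-\alpha)}\,e^{-s/2},
\]
and integration over $s\ge0$ finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:1}]
Since $|\ell_n|\le1$ and $p\le2$, we have $|\ell_n|^p\ge\ell_n^2$. The normalization in \eqref{eq:laguerre} and Lemma~\ref{lem:tail} then give
\[
C_p(R)\ge1-\frac12(\alpha-1)^{2N}e^{N(2-\alpha)}>\frac35,
\]
where the last step uses $(\alpha-1)^2e^{2-\alpha}\le16e^{-3}<\frac45$ for $\alpha\ge5$. Now apply Proposition~\ref{prop:sieve}.
\end{proof}

\section{Exponents larger than two}\label{sec:large-p}

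\subsection{A counterexample}
We test the inequality on rank-one operators and small disks.

\begin{exmp}\label{ex:counter}
Let $0\le n\le N$ and $\gamma=\rho=h_n\otimes h_n$, so that $F(z)=|\ell_n(\pi|z|^2)|$ by Lemma~\ref{lem:circle}. Let $\Omega$ be the disk of area $a\le\pi R^2$ centered at the origin. Then $\nu(\Omega,R)=a$, and
\begin{equation}\label{eq:test}
\frac{\Phi^{(p)}_{\Omega,\gamma}(\rho)}{\nu(\Omega,R)}=\frac{\frac1a\int_0^a|\ell_n(t)|^p\,dt}{\int_0^\infty|\ell_n(t)|^p\,dt}\longrightarrow\Big(\int_0^\infty|\ell_n(t)|^p\,dt\Big)^{-1}\qquad\text{as }a\to0.
\end{equation}
For $n=0$ we get $\Phi^{(p)}_{\Omega,\gamma}(\rho)=1-e^{-pa/2}$, the extremal value in the Faber--Krahn inequality of Nicola and Tilli \cite{NT}, and the limit in \eqref{eq:test} is $p/2$. On the other hand, the denominator in \eqref{eq:QLS} tends to $1$ as $\alpha\to\infty$. Hence, for each $p>2$ and each $N$, inequality \eqref{eq:QLS} fails for all large $\alpha$.

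For instance, take $p=4$, $N=1$, $\alpha=10$ and $a=\frac12$. The left-hand side of \eqref{eq:QLS} is $1-e^{-1}>0.63$, while the right-hand side is $\frac12(1-50e^{-8})^{-1}<0.51$.

The failure is not caused by the vanishing coefficients of $\gamma$. For $\rho=h_0\otimes h_0$ and fixed $\Omega$, the quotient $\Phi^{(p)}_{\Omega,\gamma}(\rho)$ is continuous in $(\lambda_0,\dots,\lambda_N)$ by dominated convergence. So \eqref{eq:QLS} also fails for nearby windows of rank exactly $N+1$.
\end{exmp}

\subsection{Proof of Theorem~\ref{thm:2}}
Put $M=N+\frac12$. Taking $w=ir$ in Lemma~\ref{lem:circle}, and using that $h_n^2$ is even, we find
\begin{equation}\label{eq:cos}
\ell_n(\pi r^2)=\int_\R\cos(2\pi rs)\,h_n(s)^2\,ds .
\end{equation}
The inequality $\cos y\ge1-y^2/2$ and the standard second moment $\int_\R s^2h_n(s)^2\,ds=(2n+1)/(4\pi)$ give $\ell_n(t)\ge1-Mt$ for $n\le N$ and $t\ge0$. Insert this in \eqref{eq:submean} and take Euclidean norms in $n$. By Minkowski's inequality,
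\[
(1-M\pi r^2)\,F(z)\le\frac1{2\pi}\int_0^{2\pi}F(z+re^{i\theta})\,d\theta,\qquad \pi r^2\le\frac1M.
\]
As before, raise this to the power $p$, use Jensen's inequality, and integrate against $2\pi r\,dr$. Since $\pi R^2\ge1/M$, we obtain
\[
\frac{F(z)^p}{(p+1)M}=F(z)^p\int_0^{1/M}(1-Mt)^p\,dt\le\int_{D_R(z)}F(w)^p\,dw .
\]
Together with \eqref{eq:tonelli}, this proves $K_p\le(p+1)M$.

The lower bounds come from \eqref{eq:test}. The choice $n=0$ gives $K_p\ge p/2$. For $n=N$, note that $\ell_N(0)=1$ and $\ell_N'(0)=-M$, that $|\ell_N(t)|<1$ for $t>0$ by \eqref{eq:cos}, and that $\ell_N$ decays exponentially. Thus the integral of $|\ell_N|^p$ over $[\delta,\infty)$ is exponentially small in $p$ for each $\delta>0$, while $\ell_N(t)=e^{-Mt+O(t^2)}$ near $0$. It follows that
\[
\lim_{p\to\infty}p\int_0^\infty|\ell_N(t)|^p\,dt=\frac1M,
\]
and so $\liminf_{p\to\infty}K_p/p\ge M$. Combined with the upper bound, this gives $K_p/p\to M$. \qed

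\end{document}
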